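\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathrm{Self}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{The Bergman-Shelah preorder on closed self-map monoids is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $E$ be the monoid of self-maps of a countably infinite set, with the
function topology. For submonoids of $E$, write $M_1 \preq M_2$ if $M_2$ and
finitely many further maps generate a monoid containing $M_1$, and let
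$\approx$ be the associated equivalence relation. Closed permutation groups
form four classes, by work of Bergman and Shelah and of Mesyan, and Mesyan
found five classes among the closed submonoids satisfying two additional
hypotheses. We determine the exact complexity of the classification problem for
all closed submonoids: $\preq$ is a complete $\bS^1_3$ preorder, and $\approx$
is a complete $\bS^1_3$ equivalence relation. This already holds for closed
monoids that consist of permutations and have three topological generators. We
construct two such monoids, with computable generators, whose equivalence is
independent of ZFC. We also show that every $\bS^1_3$ preorder embeds in the
original preorder of Bergman and Shelah, restricted to the locally finite
$F_\sigma$ subgroups of the symmetric group.
\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a countably infinite set, $E = \E(\Omega)$ is the monoid
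of all maps $\Omega \to \Omega$, and $S = \Sym(\Omega)$ is its group of units.
Both carry the function topology, that is, the topology of pointwise
convergence. For submonoids $M_1, M_2 \subseteq E$ we write $M_1 \preq M_2$ if
$M_1$ lies in the monoid generated by $M_2$ and a finite subset of $E$, and
$M_1 \approx M_2$ if $M_1 \preq M_2 \preq M_1$. The corresponding relations
$\preq_S$ and $\approx_S$ on subgroups of $S$ were introduced by Bergman and
Shelah~\cite{BS}. They proved that the closed subgroups make up just four
$\approx_S$-classes, which can be told apart by the orbits of pointwise
stabilizers of finite sets.

Mesyan~\cite{Mesyan} took up the same problem for closed submonoids of $E$,
which are the endomorphism monoids of relational structures on $\Omega$. He
obtained five classes under two hypotheses: that the monoid has \emph{large
stabilizers} (it is equivalent to each of its pointwise stabilizers of finite
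sets), and that the maps injective off a finite set are dense in it. He left the
general case open, after exhibiting an infinite chain of classes and an
incomparable pair. Endomorphism monoids of preorders, graphs and tolerances were
studied in~\cite{MMPQ}. The work closest to ours is that of Mesyan, Mitchell,
Morayne and P\'eresse~\cite{MMMP}, who found arbitrarily large finite antichains
of closed subsemigroups. For subsemigroups that need not be closed, they found a
chain of length $\aleph_1$ and a statement about $\preq$ equivalent to the
continuum hypothesis. They doubted that a usable classification exists, and
asked how many classes contain closed subsemigroups, which preorders embed in
$\preq$, and whether there are infinite antichains or descending chains.

We will show that the classification problem for closed submonoids is exactly as
complicated as its definition permits. The statement $M_1 \preq M_2$ says that
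\emph{there exist} finitely many maps such that \emph{every} element of $M_1$ has
\emph{some} factorization of a certain kind. Relations defined by three such
quantifiers are called $\bS^1_3$. Our main result (Theorem~\ref{main}) is that
for every $\bS^1_3$ preorder $R$ on the Cantor space there are closed submonoids
$M_x$, with generators depending continuously on $x$, such that
\[
 x \mathrel{R} y \iff M_x \preq M_y .
\]
Moreover, each $M_x$ consists of permutations and is the closure of a
$3$-generator monoid. So one passes from four classes to the greatest possible
complexity simply by not requiring inverses. For comparison, isomorphism of
countable structures is $\bS^1_1$, and their bi-embeddability is a complete
$\bS^1_1$ equivalence relation, by a theorem of Louveau and Rosendal~\cite{LR}.
The relation $\approx$ lies two levels higher in the projective hierarchy.

It follows that there are $2^{\aleph_0}$ classes of closed submonoids, and that
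the preorders embeddable among them are precisely the restrictions of $\bS^1_3$
preorders. The construction is effective, and it turns any $\Sigma^1_3$ sentence
into the assertion that two particular monoids are equivalent. For instance,
there are two triples of computable permutations that topologically generate
equivalent monoids if and only if there is a nonconstructible real
(Theorem~\ref{independence}). We will also see that universality appears as soon
as any one of the hypotheses in Mesyan's theorem is dropped, and that the
Bergman-Shelah theorem fails in the same way for $F_\sigma$ subgroups of $S$
(Theorem~\ref{groups}).

Here is the idea of the proof. Suppose that $x \mathrel{R} y$ means that there is
a $z$ such that every challenge $r$ has a response $v$. For each $r$, we place in
$M_y$ a family of permutations labeled $(x,r)$ whenever there is a finite path
from $x$ to $y$, with a proposed $z$ at each step, along which $r$ can be
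answered. The responses are recorded along branches of trees, which keeps $M_y$
closed. The label is recorded by finite graphs with large girth and many edges,
and a counting argument shows that nothing else in the monoid can imitate these
graphs. Each graph is repeated infinitely often, at locations that spell out the
path. As a result, finitely many auxiliary maps can make use of only countably
many paths, and a single challenge tests all of these at once.

\section{Equivalence classes}

Maps act on the right. For $X \subseteq E$ we write $\langle X \rangle$ for the
submonoid generated by $X$, and $\cl(X)$ for the closure of $X$ in $E$. The
restriction of a sequence $x$ to its first $j$ terms is $x|j$, and tuples of
sequences are restricted entrywise. We write $s \subset x$ if $s = x|j$ for some
$j$, and $\cat$ denotes concatenation.

\begin{definition}
Given subsets $X, Y \subseteq E$, write $X \preq Y$ if $X \subseteq \langle Y
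\cup U \rangle$ for some finite $U \subseteq E$, and $X \approx Y$ if $X \preq Y
\preq X$. For subgroups of $S$, the relations $\preq_S$ and $\approx_S$ are
defined in the same way, with $U \subseteq S$ and with generation as a group.
\end{definition}

By a theorem of Sierpi\'nski~\cite{Sierpinski}, every countable subset of $E$
lies in a $2$-generator subsemigroup. We may therefore allow $U$ to be countable
in the definition of $\preq$, and will do so without comment.

We refer to~\cite{Kechris} and~\cite{Moschovakis} for descriptive set theory. A
subset of a Polish space is $\bS^1_3$ if it has the form $\{x : \exists z\,
\forall r\, \exists v\ (x,z,r,v) \in B\}$, where $B$ is Borel and the variables
range over Polish spaces. One can always take $z, r \in 2^\omega$, $v \in
\omega^\omega$, and $B$ closed. The complements of such sets are called
$\bP^1_3$, and not every $\bS^1_3$ subset of $2^\omega$ is $\bP^1_3$. A $\bS^1_3$
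preorder (or equivalence relation) $R'$ is \emph{complete} if for every $\bS^1_3$
preorder (or equivalence relation) $R$ on a Polish space there is a Borel map
$\phi$ with $x \mathrel{R} y \Leftrightarrow \phi(x) \mathrel{R'} \phi(y)$.

A sequence $\bar f = (f_0, f_1, \dots) \in E^\omega$ will serve as a \emph{code}
for the closed submonoid $M(\bar f) = \cl\langle f_0, f_1, \dots \rangle$. Every
closed submonoid has a code, and the relation $g \in M(\bar f)$ is Borel. When we
speak of the complexity of $\preq$ or $\approx$ on closed submonoids, we mean
that of the induced relation on $E^\omega$.

\begin{lemma}\label{upper}
The relations $\preq$ and $\approx$ on closed submonoids are $\bS^1_3$.
\end{lemma}

\begin{proof}
We have $M(\bar f) \preq M(\bar g)$ if and only if there are $u_0, u_1 \in E$ such
that for all $f \in E$ there is $(h_i) \in E^\omega$ satisfying the following
Borel condition: if $f \in M(\bar f)$, then every $h_i$ lies in $M(\bar g) \cup
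\{u_0,u_1\}$, and $f = h_0 \cdots h_k$ for some $k$. The class $\bS^1_3$ is
closed under intersection, which takes care of $\approx$.
\end{proof}

In the next lemma, a \emph{tree} is a nonempty set of $5$-tuples of finite
sequences of equal length that is closed under restriction. Given $C \subseteq
(2^\omega)^4 \times \omega^\omega$, let us say that $r \in 2^\omega$
\emph{refutes} the triple $(x,z,y)$ if there is no $v$ with $(x,z,y,r,v) \in C$.
A triple that no $r$ refutes is \emph{valid}.

\begin{lemma}\label{normal}
Let $R$ be a $\bS^1_3$ binary relation on $2^\omega$. There is a tree $T$, with
set of infinite branches $C \subseteq (2^\omega)^4 \times \omega^\omega$, such
that the following hold.
\begin{enumerate}
\item[\rm (i)] $x \mathrel{R} y$ if and only if $(x,z,y)$ is valid for some $z$.
\item[\rm (ii)] Given countably many invalid triples, some $r$ refutes all of
them.
\item[\rm (iii)] If $(x,z,y,r,v)|j \in T$, and $r(i) = v(i) = 0$ for all $i \geq
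j$, then $(x,z,y,r,v) \in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed set $C_0$ satisfying (i). Using a pairing function, regard $r$
and $v$ as sequences $(r^i)_{i \in \omega}$ and $(v^i)_{i \in \omega}$ of
elements of $2^\omega$ and $\omega^\omega$, and put
\[
 C_1 = \{(x,z,y,r,v) : (x,z,y,r^i,v^i) \in C_0 \text{ for all } i \geq 1\}.
\]
A triple valid for $C_0$ is valid for $C_1$. Given countably many triples invalid
for $C_0$, let $r^1, r^2, \dots$ include a refutation of each, and let $r^0$ be
constantly $1$. Then $r$ has infinitely many nonzero terms and refutes all of
these triples with respect to $C_1$.

Let $T_1$ be a tree whose set of branches is the closed set $C_1$. Let $T$
consist of the members of $T_1$, together with all their extensions in which the
last two entries are continued by zeros. Then (iii) holds and $C_1 \subseteq C$.
If $(x,z,y,r,v) \in C$ and $r(j) = 1$, then $(x,z,y,r,v)|(j+1) \in T_1$. Hence
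$C$ and $C_1$ agree on tuples in which $r$ has infinitely many nonzero terms, and
(i) and (ii) follow.
\end{proof}

\section{Graphs and rectangles}

Let $W = (2 \times 2)^{<\omega}$, and list its elements without repetition as
$\sigma_1, \sigma_2, \dots$. For a positive integer $m$, put $\|m\| = 1 + \lfloor
\log_2 m \rfloor$. The following graphs come from the deletion argument of
Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{graphs}
There are integers $2 = m_0 < m_1 < \cdots$ and bipartite graphs $\Gamma_e$ $(e
\geq 1)$, whose left and right vertices are each indexed by $\{0, \dots,
m_e-1\}$, such that
\begin{enumerate}
\item[\rm (i)] $\Gamma_e$ has no cycle of length at most $2m_{e-1}$, and
\item[\rm (ii)] $\Gamma_e$ has more than $2 m_e (L_e)^e$ edges, where $L_e =
(4m_{e-1}+3)\|m_e\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $m_{e-1}$ has been chosen, and put $g = 2m_{e-1}$. Form a random
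bipartite graph with $m$ vertices on each side, including the edges independently
with probability $m^{1/g-1}$. The expected number of edges is $m^{1+1/g}$, and for
$i \leq g$ the expected number of cycles of length $i$ is at most $m^{i/g} \leq
m$. On deleting an edge from each such cycle in a suitable outcome, we obtain a
graph satisfying (i) with at least $m^{1+1/g} - gm$ edges. For large $m$ this
gives (ii), with $m_e = m$.
\end{proof}

We fix these graphs, and write $\Gamma(\sigma) = \Gamma_e$ and $m(\sigma) = m_e$
when $\sigma = \sigma_e$. None of them contains a $4$-cycle.

A \emph{rectangle} is a product $A \times B$ of nonempty finite sets, and its
\emph{weight} is $|A| + |B|$. We refer to the elements of $A$ as \emph{rows}. A
function $\phi$ on $A \times B$ is \emph{flat} if $\phi(\alpha,\beta)$ depends
only on $\alpha$. Given a linear ordering of $B$, a \emph{change} in row $\alpha$
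is a pair of consecutive elements $\beta, \beta'$ of $B$ with $\phi(\alpha,\beta)
\neq \phi(\alpha,\beta')$. We call $\phi$ \emph{$D$-tame} if $B$ can be ordered
so that the numbers of changes in the rows add up to at most $D(|A|+|B|)$.

The next two lemmas adapt the dyadic method used to bound incidences between
points and boxes; see~\cite{BCSTT} and~\cite{CH}.

\begin{lemma}\label{dyadic}
Let $\phi$ be $D$-tame on $A \times B$, where $|B| \leq m$. Then $A \times B$ has
a partition into rectangles, of total weight at most $(2D+3)\|m\|(|A|+|B|)$, on
each of which $\phi$ is flat.
\end{lemma}

\begin{proof}
Identify $B$, suitably ordered, with $\{0, \dots, |B|-1\}$. Cut each row into
maximal intervals on which $\phi$ is constant. This produces at most
$(D+1)(|A|+|B|)$ intervals in all. Each is the disjoint union of its maximal
subintervals of the dyadic form $[h2^i, (h+1)2^i)$. Among these there are at most
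two of each length, and so at most $2\|m\|$ altogether.

For a dyadic interval $J \subseteq B$, let $A_J$ be the set of rows in which $J$
has been used. The nonempty sets $A_J \times J$ partition $A \times B$, and
$\phi$ is flat on each. We have $\sum_J |A_J| \leq 2\|m\|(D+1)(|A|+|B|)$ and
$\sum_J |J| \leq \|m\|\,|B|$.
\end{proof}

\begin{lemma}\label{edges}
Let $\Gamma$ be a bipartite graph with sides $A$ and $B$ and with no $4$-cycle.
If $A \times B$ is partitioned into rectangles on which the adjacency function is
flat, then their total weight is at least the number of edges of $\Gamma$.
\end{lemma}

\begin{proof}
The edges in one of the rectangles $A' \times B'$ form a set $A'' \times B'$.
Since there is no $4$-cycle, $|A''| \leq 1$ or $|B'| \leq 1$, and so there are at
most $|A'| + |B'|$ of them.
\end{proof}

\section{The construction}\label{construction}

Until the end of Section~\ref{three}, we fix a $\bS^1_3$ preorder $R$ on
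$2^\omega$, together with $T$ and $C$ as in Lemma~\ref{normal}.

A \emph{path} of \emph{length} $n \geq 0$ is a tuple
\[
 p = (x_0, z_1, x_1, \dots, z_n, x_n) \in (2^\omega)^{2n+1}.
\]
Its \emph{steps} are the triples $(x_{i-1}, z_i, x_i)$. If they are all valid,
then $x_0 \mathrel{R} x_n$, because $R$ is a preorder. A tuple of the form $p|j$
is called a \emph{stub} of \emph{depth} $j$. We regard a pair $a = (x,r)$ of
elements of $2^\omega$ as an element of $(2 \times 2)^\omega$, so that $a|j \in
W$, and we associate with it the compact space
\[
 K_a = \prod_{j \in \omega} \{0, \dots, m(a|j) - 1\}.
\]

\begin{definition}
A \emph{configuration} of length $n$ is a tuple $c = (p, r, t, v_1, \dots, v_n)$,
where $p$ is a path of length $n$ as above, $r \in 2^\omega$, $t \in
K_{(x_0,r)}$, and each $v_i \in \omega^\omega$. We say that $c$ has \emph{label}
$(x_0,r)$ and \emph{ends at} $x_n$. It is \emph{admissible} if $(x_{i-1}, z_i,
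x_i, r, v_i) \in C$ for $1 \leq i \leq n$. For $0 \leq i \leq n$, let $w_i(c) \in
\omega^\omega$ be obtained by interleaving the $3i+3$ sequences
\[
 x_0,\ r,\ t,\ z_1,\ x_1,\ v_1,\ \dots,\ z_i,\ x_i,\ v_i .
\]
\end{definition}

A configuration will be recorded by its values at countably many \emph{sites},
which are of two kinds. Let $c$ be as in the definition, with label $a$.

A \emph{graph site} is a tuple $q = (\pi, \sigma, s, \gamma)$, where $\pi$ is a
stub, $\sigma \in W$, $s \in \prod_{j < |\sigma|} \{0, \dots, m(\sigma|j)-1\}$,
and $\gamma$ is a left vertex of $\Gamma(\sigma)$. We call $\sigma$ the
\emph{type} of $q$. Put $c[q] = 1$ if
\begin{equation}\label{graph value}
 \pi \subset p, \quad \sigma \subset a, \quad s \subset t, \quad
 \gamma \text{ is adjacent to the right vertex } t(|\sigma|) \text{ of }
 \Gamma(\sigma),
\end{equation}
and $c[q] = 0$ otherwise. Only finitely many graph sites have a given stub and a
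given type. The depth of $\pi$ is not tied to the length of $\sigma$.

A \emph{tree site} is a tuple $q = (n', i, \tau)$, where $0 \leq i \leq n'$ and
$\tau \in \omega^{<\omega}$. Put $c[q] = 1 + w_i(c)(|\tau|)$ if $n' = n$ and
$\tau \subset w_i(c)$, and $c[q] = 0$ otherwise.

Let $\Lambda$ consist of the pairs $(q,k)$, where $k \in \{-1,0,1\}$ if $q$ is a
graph site, and $k \in \{-1,0,1,2,\dots\}$ if $q$ is a tree site. We say that
$(q,k)$ \emph{lies over} $q$. From now on we take $\Omega = \Lambda \times \Z
\times \Z$, and identify $\Lambda$ with $\Lambda \times \{0\} \times \{0\}$.
Points outside $\Lambda$ lie over no site.

\begin{definition}
For a configuration $c$, let $f_c \in S$ act as the $3$-cycle
\[
 (q,-1) \mapsto (q,0) \mapsto (q,c[q]) \mapsto (q,-1)
\]
for each site $q$ with $c[q] \neq 0$, and fix all other points. For $x \in
2^\omega$, let
\[
 F_x = \{1\} \cup \{f_c : c \text{ is admissible and ends at } x\}.
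\]
\end{definition}

Observe that $(q,0)f_c = (q,c[q])$ for every site $q$, and that $f_c$ is a
continuous function of $c$ on configurations of a fixed length.

\begin{lemma}\label{closed}
Each $F_x$ is closed in $E$. Further, there are continuous maps $d_k : 2^\omega
\to S$ $(k \in \omega)$ such that, for every $x$, all the $d_k(x)$ belong to
$F_x$, and each element of $F_x$ is the limit of a subsequence of $(d_k(x))_{k
\in \omega}$.
\end{lemma}

\begin{proof}
Suppose that $f_{c_k} \to f$ in $E$, where the $c_k$ are admissible and end at
$x$. Passing to a subsequence, we may assume that their lengths either tend to
infinity or have a constant value $n$. In the first case each $c_k[q]$ is
eventually $0$, so $f = 1$. In the second case, suppose that $w_n(c_k)|j$ is
eventually equal to $\tau$. The images of the point $((n,n,\tau),0)$ show that
$w_n(c_k)(j)$ is eventually constant too. By induction on $j$, the $c_k$ converge
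to a configuration $c$. It ends at $x$, and it is admissible because $C$ is
closed. Thus $f = f_c \in F_x$.

There are countably many pairs $(c,j)$ in which $c = (p,r,t,v_1,\dots,v_n)$ is a
configuration whose constituent sequences all vanish from position $j$ on, and
$(x_{i-1},z_i,x_i,r,v_i)|j \in T$ for $1 \leq i \leq n$. To such a pair we assign
the following continuous map $d$. If $x|j \neq x_n|j$, put $d(x) = 1$. Otherwise
put $d(x) = f_{c'}$, where $c'$ is the configuration obtained from $c$ on
replacing $x_n$ by $x$. By Lemma~\ref{normal}(iii), $c'$ is admissible. Every
admissible configuration ending at $x$ is a limit of such configurations $c'$, as
one sees by truncating it at $j$ and padding with zeros. So it suffices to list
these maps and the constant map $1$, each infinitely often.
\end{proof}

\begin{proposition}\label{forward}
If $x \mathrel{R} y$, then $F_x \subseteq \langle F_y \cup \{g, g^{-1}, h\}
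\rangle$ for some $g, h \in S$.
\end{proposition}

\begin{proof}
Choose $z$ such that $(x,z,y)$ is valid. Define an injection $q \mapsto q'$ on
sites by
\[
 (\pi,\sigma,s,\gamma)' = (\pi \cat (z|j,\, y|j), \sigma, s, \gamma), \qquad
 (n,i,\tau)' = (n+1,i,\tau),
\]
where $j$ is the depth of $\pi$. Let $\Sigma \subseteq \Lambda$ be the set of
points lying over sites of the form $q'$. Since $\Omega \setminus \Lambda$ is
infinite, the bijection $(q,k) \mapsto (q',k)$ from $\Lambda$ to $\Sigma$ extends
to some $g \in S$. Let $h$ interchange $(q,-1)$ and $(q,0)$ for every site $q$
outside the image of our injection, and fix all other points.

Let $c = (p,r,t,v_1,\dots,v_n)$ be admissible and end at $x$. By validity, there
is a $v$ with $(x,z,y,r,v) \in C$. Then $c' = (p \cat (z,y), r, t, v_1, \dots,
v_n, v)$ is admissible and ends at $y$, and $c'[q'] = c[q]$ for all sites $q$.

On $\Sigma$ the map $h$ is trivial, so $(f_{c'}h)^4$ agrees there with $f_{c'}^4
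= f_{c'}$. On $\Omega \setminus \Sigma$ we have $hf_{c'}h = f_{c'}^{-1}$, so
$(f_{c'}h)^4$ is trivial there. Hence $f_c = g(f_{c'}h)^4g^{-1}$.
\end{proof}

\section{Separating classes}

This section is devoted to the converse of Proposition~\ref{forward}. Fix a
nonprincipal ultrafilter $\mathcal V$ on $\omega$, and say that a statement holds
for \emph{most} $\ell$ if the set of $\ell$ satisfying it belongs to $\mathcal
V$. Our first lemma limits the paths that a countable set of maps can exploit.

\begin{lemma}\label{paths}
Let $U \subseteq E$ be countable, let $N$ be the monoid generated by $U$ and all
the maps $f_c$, and let $\Xi$ be a countable set of sequences $(\xi_\ell)_{\ell
\in \omega}$, each consisting of distinct points of $\Omega$. Then there is a
countable set $P$ of paths with the following property. Suppose that $\xi \in
\Xi$, that $g \in N$ is injective, that $\sigma \in W$, and that $p$ is a path.
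If, for most $\ell$, the point $(\xi_\ell)g$ lies over a graph site of type
$\sigma$ whose stub is a restriction of $p$, then $p \in P$.
\end{lemma}

\begin{proof}
The monoid $E$ acts termwise on the ultrapower $\Omega^* = \Omega^\omega /
\mathcal V$. We claim that each $\eta \in \Omega^*$ has only countably many images
under the maps $f_c$. This is clear if most $\eta_\ell$ are outside $\Lambda$, so
assume that each $\eta_\ell$ lies over a site $q_\ell$. Then $(\eta)f_c$ is
determined by the class of the sequence $(c[q_\ell])_\ell$ modulo $\mathcal V$.
There are countably many classes of constant sequences, and we will show that at
most one other class can occur.

Suppose that $(c[q_\ell])_\ell$ is not constant modulo $\mathcal V$, and let $n$
be the length of $c$. Then $c[q_\ell] \geq 2$ for most $\ell$. So there is an $i
\leq n$ such that $q_\ell = (n,i,\tau_\ell)$ and $\tau_\ell \subset w_i(c)$ for
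most $\ell$. The lengths $|\tau_\ell|$ tend to infinity along $\mathcal V$, since
otherwise $q_\ell$ would be constant modulo $\mathcal V$. Thus $w_i(c)$ is the
limit of the $\tau_\ell$ along $\mathcal V$, which depends only on $\eta$. The
same is then true of the class of the sequence $c[q_\ell] = 1 +
w_i(c)(|\tau_\ell|)$, proving the claim.

It follows that the set $O \subseteq \Omega^*$ of images under $N$ of members of
$\Xi$ is countable. Say that a path $p$ is \emph{attached} to $\eta \in \Omega^*$
if, for every $j$, most $\eta_\ell$ lie over a graph site whose stub is a
restriction of $p$ of depth at least $j$. At most one path is attached to each
$\eta$. Let $P$ be the set of paths attached to elements of $O$.

Now take $\xi$, $g$, $\sigma$ and $p$ as in the statement. For each $j$, only
finitely many points lie over graph sites of type $\sigma$ whose stubs are among
$p|0, \dots, p|j$. Since the points $(\xi_\ell)g$ are distinct, $p$ is attached to
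$(\xi)g$.
\end{proof}

The second lemma says that, on sets of size $m_e$, the maps $f_c$ behave simply
except at sites of type $\sigma_e$.

\begin{lemma}\label{letter}
Let $e \geq 1$, and let $A \times B$ be a rectangle with $|A|, |B| \leq m_e$. Let
$\zeta_\alpha$ $(\alpha \in A)$ be distinct points of $\Omega$, and let $c_\beta$
$(\beta \in B)$ be configurations of the same length $n$. Assume that $c_\beta[q]
= 0$ whenever $\beta \in B$ and $q$ is a graph site of type $\sigma_e$ over which
some $\zeta_\alpha$ lies. Then $A \times B$ has a partition into rectangles, of
total weight at most $(L_e)^{n+3}(|A|+|B|)$, on each of which the function
$(\alpha,\beta) \mapsto (\zeta_\alpha)f_{c_\beta}$ is flat.
\end{lemma}

\begin{proof}
Let $p_\beta$, $a_\beta$ and $t_\beta$ denote the path, the label and the third
entry of $c_\beta$. We define $n+3$ functions on $A \times B$.
\begin{enumerate}
\item[(a)] For $0 \leq i \leq n$, let $\psi_i(\alpha,\beta) =
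(\zeta_\alpha)f_{c_\beta}$ if $\zeta_\alpha$ lies over a tree site $(n,i,\tau)$,
and let $\psi_i(\alpha,\beta) = \zeta_\alpha$ otherwise.
\item[(b)] Let $\phi(\alpha,\beta) = 1$ if $\zeta_\alpha$ lies over a graph site
whose stub is a restriction of $p_\beta$, and let $\phi(\alpha,\beta) = 0$
otherwise.
\item[(c)] Let $\chi(\alpha,\beta) = 1$ if $\zeta_\alpha$ lies over a graph site
of type other than $\sigma_e$ for which $c_\beta$ satisfies the last three
conditions in~(\ref{graph value}), and let $\chi(\alpha,\beta) = 0$ otherwise.
\end{enumerate}
By our assumption on sites of type $\sigma_e$, these values and $\alpha$
determine $(\zeta_\alpha)f_{c_\beta}$. Put $D = 2m_{e-1} \geq 4$. We will show
that each of the functions is $D$-tame on $A \times B$. The hypotheses pass to
subrectangles, so the same will hold on every subrectangle. Since $(2D+3)\|m_e\|
= L_e$, refining $n+3$ times by Lemma~\ref{dyadic} then gives the result.

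(a) Order $B$ lexicographically by $w_\beta = w_i(c_\beta)$, breaking ties
arbitrarily. For each $\tau$, the set $I_\tau = \{\beta : \tau \subset w_\beta\}$
is an interval. Let $q = (n,i,\tau)$. The point $(q,-1)$ is sent to $(q,0)$ for
$\beta \in I_\tau$ and is otherwise fixed. For $k \geq 1$, the point $(q,k)$ is
sent to $(q,-1)$ for $\beta \in I_{\tau \cat (k-1)}$ and is otherwise fixed. A row
belonging to either kind of point therefore has at most two changes.

A row belonging to $(q,0)$ has at most two changes at the ends of $I_\tau$. Any
other change in it is a pair $\beta, \beta'$ such that $\tau$ is the longest
common initial segment of $w_\beta$ and $w_{\beta'}$. Such a pair determines
$\tau$, and hence the row, because the $\zeta_\alpha$ are distinct. So $\psi_i$
has at most $2|A| + |B|$ changes.

(b) Regard each $p_\beta$ as a sequence of $(2n+1)$-tuples of bits, and order $B$
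lexicographically. In each row, $\phi$ equals $1$ on an interval, so there are at
most $2|A|$ changes.

(c) For sequences $\sigma$ and $s$ of the same length, put
\[
 B(\sigma,s) = \{\beta : \sigma \subset a_\beta,\ s \subset t_\beta\}, \qquad
 B(\sigma,s,\delta) = \{\beta \in B(\sigma,s) : t_\beta(|\sigma|) = \delta\}.
\]
The set $B(\sigma,s)$ is the disjoint union of the sets $B(\sigma,s,\delta)$, and
each of these is the disjoint union of the four sets $B(\sigma \cat \varepsilon,
s \cat \delta)$ with $\varepsilon \in 2 \times 2$. Hence we may prescribe, for
every pair $(\sigma,s)$, an ordering of the nonempty sets $B(\sigma,s,\delta)$,
and then order $B$ lexicographically so that all the sets above are intervals and
occur in the prescribed orders. A row whose point lies over
$(\pi,\sigma,s,\gamma)$, with $\sigma = \sigma_{e'} \neq \sigma_e$, has $\chi = 1$
exactly on the union of the sets $B(\sigma,s,\delta)$ with $\delta$ adjacent to
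$\gamma$. In all other rows $\chi$ vanishes.

If $e' < e$, we prescribe any ordering. The union then consists of at most
$m_{e-1}$ intervals, and the row has at most $D$ changes.

If $e' > e$, consider the subgraph of $\Gamma_{e'}$ induced by the left vertices
$\gamma$ such that some $\zeta_\alpha$ lies over a site $(\pi,\sigma,s,\gamma)$,
and the right vertices $\delta$ with $B(\sigma,s,\delta) \neq \emptyset$. It has
at most $2m_e \leq 2m_{e'-1}$ vertices, so it is a forest, by
Lemma~\ref{graphs}(i). Choose a root in each component, and order the right
vertices so that those with the same parent are consecutive. The neighbors of a
left vertex are its children and its parent, if any. So the union consists of at
most two intervals, and the row has at most $4 \leq D$ changes.
\end{proof}

\begin{proposition}\label{backward}
If $F_x \preq F_y$, then $x \mathrel{R} y$.
\end{proposition}

\begin{proof}
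Choose a countable submonoid $U \subseteq E$ with $F_x \subseteq \langle F_y \cup
U \rangle$. Regard $x$ as a path of length $0$, and let $\Xi$ consist of all the
sequences
\[
 \xi^{\sigma,s,\alpha}_\ell = ((x|\ell,\, \sigma, s, \alpha),\, 0)
 \qquad (\ell \in \omega).
\]
Let $P$ be given by Lemma~\ref{paths}. By Lemma~\ref{normal}(ii), there is an $r$
that refutes every invalid step of every path in $P$. Put $a = (x,r)$. It is
enough to find an admissible configuration that ends at $y$, has label $a$, and
has its path in $P$. For $r$ refutes no step of such a path, so the path leads
from $x$ to $y$ by valid steps. Let us suppose that there is no such
configuration.

For $t \in K_a$, let $h_t \in F_x$ be the permutation belonging to the
configuration $(x,r,t)$ of length $0$. Choose a factorization
\[
 h_t = u_0 f_{c_1} u_1 \cdots f_{c_k} u_k,
\]
where $k \geq 0$, each $u_i \in U$, and each $c_i$ is an admissible configuration
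ending at $y$, of length $n_i$, say. By our supposition, there is an integer $J$
such that
\begin{equation}\label{avoid}
 \text{no $c_i$ has both its path in $P$ and its label extending } a|J.
\end{equation}
There are only countably many possibilities for the data $(k, u_0, \dots, u_k,
n_1, \dots, n_k, J)$. By the Baire category theorem, these data are constant on a
set $Z \subseteq K_a$ that is dense in some nonempty basic open set $\{t \in K_a
: s_0 \subset t\}$.

Choose $j \geq \max(J, |s_0|)$ such that $\sigma = a|j$ equals $\sigma_e$ for some
$e \geq \sum_{i=1}^k (n_i+3)$. Extend $s_0$ to an initial segment $s$, of length
$j$, of an element of $K_a$, and let $I = \{0, \dots, m_e-1\}$. For each $\beta
\in I$ pick $t_\beta \in Z$ extending $s \cat \beta$. Let $c_{1,\beta}, \dots,
c_{k,\beta}$ be the configurations in the factorization of $h_{t_\beta}$, and put
\[
 g_{i,\beta} = u_0 f_{c_{1,\beta}} u_1 \cdots f_{c_{i,\beta}} u_i
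 \qquad (0 \leq i \leq k).
\]
Each $g_{i,\beta}$ is injective, being an initial factor of the permutation
$h_{t_\beta}$.

Let $\alpha, \beta \in I$ and $1 \leq i \leq k$. We claim that for most $\ell$,
\begin{equation}\label{inactive}
 (\xi^{\sigma,s,\alpha}_\ell) g_{i-1,\beta} \text{ lies over no graph site $q$
 of type $\sigma$ with } c_{i,\beta}[q] = 1.
\end{equation}
Otherwise (\ref{graph value}) and Lemma~\ref{paths} would show that the label of
$c_{i,\beta}$ extends $\sigma$ and that its path is in $P$, contrary
to~(\ref{avoid}). As there are finitely many triples $(\alpha,\beta,i)$, we can
fix one $\ell$ for which (\ref{inactive}) holds for all of them. Write
$\zeta_\alpha = \xi^{\sigma,s,\alpha}_\ell$.

We now show, by induction on $i \leq k$, that $I \times I$ has a partition into
rectangles of total weight at most
\[
 2m_e (L_e)^{(n_1+3) + \dots + (n_i+3)},
\]
on each of which $(\alpha,\beta) \mapsto (\zeta_\alpha)g_{i,\beta}$ is flat. For
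$i = 0$, the single rectangle $I \times I$ will do. Let $A \times B$ belong to the
partition for $i-1$. The points $(\zeta_\alpha)g_{i-1,\beta}$ $(\alpha \in A)$ are
distinct and do not depend on $\beta \in B$. By~(\ref{inactive}),
Lemma~\ref{letter} applies to these points and the configurations $c_{i,\beta}$
$(\beta \in B)$. Refining each $A \times B$ by that lemma gives the partition for
$i$, since applying $u_i$ preserves flatness.

Finally, $g_{k,\beta} = h_{t_\beta}$, and by~(\ref{graph value}) this map moves
$\zeta_\alpha$ if and only if $\alpha$ is adjacent to $\beta$ in $\Gamma_e$. So the
adjacency function of $\Gamma_e$ is flat on each rectangle of the last partition.
By Lemma~\ref{edges}, $\Gamma_e$ has at most $2m_e(L_e)^e$ edges. This contradicts
Lemma~\ref{graphs}(ii).
\end{proof}

\section{Three generators}\label{three}

It remains to replace the closed set $F_x$ by a closed monoid. We store a dense
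sequence in a single permutation, at widely spaced positions, as in the embedding
arguments of B.~H. and H.~Neumann~\cite{NN} and Galvin~\cite{Galvin}. Define
$\lambda, \mu \in S$ by
\[
 (\zeta,i,j)\lambda = (\zeta,i+1,j), \qquad (\zeta,i,j)\mu = (\zeta,i,j+1).
\]
Let $\nu_x \in S$ act on $\Lambda \times \{2^k\} \times \{0\}$ as $d_k(x)$ acts on
$\Lambda$, for each $k \in \omega$, and fix all other points. Then $\nu_x$ depends
continuously on $x$. Put
\[
 M_x = \cl\langle \lambda,\ \lambda^{-1},\ \nu_x\mu \rangle.
\]

\begin{lemma}\label{monoid}
$M_x \subseteq S$ and $M_x \approx F_x$.
\end{lemma}

\begin{proof}
Let $X = \{\lambda^i \nu_x \lambda^{-i} : i \in \Z\}$. We first check that
\begin{equation}\label{conjugates}
 \cl(X) = X \cup \{\lambda^i f \lambda^{-i} : i \in \Z,\ f \in F_x\}.
\end{equation}
The map $\lambda^i \nu_x \lambda^{-i}$ acts as $d_k(x)$ on $\Lambda \times \{2^k -
i\} \times \{0\}$. When $|i|$ is large, a given finite subset of $\Z$ contains at
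most one of the numbers $2^k - i$. So a limit of such maps with $|i| \to \infty$
acts nontrivially on at most one set $\Lambda \times \{i'\} \times \{0\}$, and it
acts there as an element of the closed set $F_x$. Conversely, if $d_k(x) \to f$
along a subsequence, then $\lambda^{2^k} \nu_x \lambda^{-2^k} \to f$ along that
subsequence. Since $\cl(X)$ is invariant under conjugation by $\lambda^{\pm 1}$,
Lemma~\ref{closed} gives~(\ref{conjugates}).

As $\lambda$ and $\mu$ commute, the elements of $\langle \lambda, \lambda^{-1},
\nu_x\mu \rangle$ are the products
\begin{equation}\label{product}
 \kappa_1 \mu\, \kappa_2 \mu \cdots \kappa_k \mu\, \lambda^n
 \qquad (k \geq 0,\ n \in \Z)
\end{equation}
with each $\kappa_j \in X$. Such a product adds $(n,k)$ to the last two
coordinates of every point. For $1 \leq j \leq k$, it sends $(\zeta,i,1-j)$ to a
point with the same first coordinate as $(\zeta,i,0)\kappa_j$. Hence, in a
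convergent sequence of these products, $k$ and $n$ are eventually constant and
each factor $\kappa_j$ converges. Composition is continuous, so $M_x$ consists of
the products~(\ref{product}) with each $\kappa_j \in \cl(X)$.

By~(\ref{conjugates}), we conclude that $M_x \subseteq \langle F_x \cup
\{\lambda, \lambda^{-1}, \mu, \nu_x\} \rangle \subseteq S$ and $F_x \subseteq M_x
\mu^{-1}$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $R$ be a $\bS^1_3$ preorder on $2^\omega$. There is a continuous map assigning
to each $x \in 2^\omega$ three permutations of $\Omega$ such that the closed
submonoid $M_x \subseteq E$ which they generate consists of permutations, and
\[
 x \mathrel{R} y \iff M_x \preq M_y \qquad (x, y \in 2^\omega).
\]
Consequently, on the closed submonoids of $E$, the relation $\preq$ is a complete
$\bS^1_3$ preorder, and $\approx$ is a complete $\bS^1_3$ equivalence relation.
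\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{forward} and~\ref{backward}
and Lemma~\ref{monoid}. If $R$ is symmetric, it gives $x \mathrel{R} y
\Leftrightarrow M_x \approx M_y$. A relation on any other Polish space can be
transferred to a Borel subset of $2^\omega$ by a Borel isomorphism, and extended
by equality. Together with Lemma~\ref{upper}, this proves the second assertion.
\end{proof}

In particular, closed submonoids cannot be classified up to $\approx$ by Borel
assignments of real numbers, countable structures, or orbits of a Polish group
action. The following statement is considerably stronger.

\begin{corollary}\label{invariants}
There is a closed submonoid $M \subseteq E$ such that $\{\bar f \in E^\omega :
M(\bar f) \approx M\}$ is not $\bP^1_3$. Hence no map with $\bS^1_3$ graph, from
$E^\omega$ to a Polish space, reduces $\approx$ to a $\bP^1_3$ equivalence
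relation.
\end{corollary}

\begin{proof}
Let $A \subseteq 2^\omega$ be $\bS^1_3$ but not $\bP^1_3$. Apply
Theorem~\ref{main} to the equivalence relation whose classes are $A$ and the
singletons outside $A$, and let $M = M_y$ for some $y \in A$. Then $A$ is a
continuous preimage of the set in the statement. For the last assertion, note
that preimages of $\bP^1_3$ sets under total maps with $\bS^1_3$ graph are
$\bP^1_3$.
\end{proof}

The next corollary answers, for closed subsemigroups, the questions
from~\cite{MMMP} recalled in Section~1. (Adjoining $1$ to a closed subsemigroup
yields an equivalent closed submonoid.)

\begin{corollary}\label{embeddings}
A preorder embeds in the closed submonoids of $E$ under $\preq$ if and only if it
embeds in some $\bS^1_3$ preorder on $2^\omega$. There are exactly $2^{\aleph_0}$
equivalence classes of closed submonoids. They include an antichain of that
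cardinality, a chain ordered like the real line, and copies of $(\mathcal
P(\omega), \subseteq)$ and $\mathcal P(\omega)/\mathrm{fin}$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{main} and Lemma~\ref{upper}. The
listed examples are given by Borel preorders, and $E$ has only $2^{\aleph_0}$
closed subsets.
\end{proof}

Our set $\Omega$ has an evident computable enumeration, so it makes sense to speak
of computable permutations of it. A $\Sigma^1_3$ sentence is a sentence of
second-order arithmetic of the form $\exists z\, \forall r\, \exists v\, \theta$,
with $\theta$ arithmetical.

\begin{theorem}\label{independence}
Given a $\Sigma^1_3$ sentence $\Phi$, one can write down algorithms for
permutations $\lambda, \rho_0, \rho_1$ of $\Omega$ such that ZFC proves
\[
 \Phi \iff \cl\langle \lambda, \lambda^{-1}, \rho_0 \rangle \approx
 \cl\langle \lambda, \lambda^{-1}, \rho_1 \rangle .
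\]
In particular, if ZFC is consistent, then there are two such monoids whose
equivalence can be neither proved nor refuted in ZFC.
\end{theorem}

\begin{proof}
Let $x \mathrel{R} y$ mean that $x(0) = y(0)$ or $\Phi$ holds. Provably in ZFC,
this is an equivalence relation, and it is defined by a $\Sigma^1_3$ formula
without parameters. By the normal form for such formulas~\cite{Moschovakis}, the
set $C_0$ in the proof of Lemma~\ref{normal} can be taken to be the set of
branches of a computable tree. Then $T_1$ and $T$ can be taken to be computable as
well. The graphs $\Gamma_e$ can be found by exhaustive search. The maps $d_k(x)$
of Lemma~\ref{closed} are then computable from $x$, uniformly in $k$, and so
$\nu_x$ is computable from $x$. For $i \in \{0,1\}$ let $\rho_i = \nu_x\mu$, where
$x$ is the constant sequence with value $i$. The proof of Theorem~\ref{main}
gives the displayed equivalence.

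The set of constructible reals is $\Sigma^1_2$ (see~\cite[Chapter~25]{Jech}), so
``there is a nonconstructible real'' is a $\Sigma^1_3$ sentence. It is false in
$L$, and true after a Cohen real is adjoined.
\end{proof}

Infinite forward orbits, which our tree sites supply, cannot be avoided in this
example. A closed monoid $M$ with finite forward orbits is compact, and then
membership in $\langle M \cup U \rangle$ is a Borel condition, uniformly in the
finite set $U$ and a code for $M$. The statement $M' \preq M$ becomes
$\Sigma^1_2$ in the codes, and by Shoenfield's absoluteness
theorem~\cite[Chapter~25]{Jech} it cannot be changed by forcing.

The monoids $M_x$ satisfy every hypothesis of Mesyan's five-class
theorem~\cite[Section~10]{Mesyan} other than that of large stabilizers. One can
also retain large stabilizers and give up the injectivity condition.

\begin{proposition}\label{stabilizers}
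For each $x$ there is a closed submonoid $M'_x \approx M_x$ that has large
stabilizers and has a code depending continuously on $x$. Hence $\preq$ and
$\approx$ remain complete on closed submonoids with large stabilizers.
\end{proposition}

\begin{proof}
Fix a second enumeration of $\Omega$, without repetition, by a symbol $o$ and
symbols $[\zeta,j,\varepsilon]$, where $\zeta \in \Lambda$, $j \in \omega$ and
$\varepsilon \in \{0,1\}$. For $f \in F_x$ and $i \geq 1$, let $f^{(i)}$ send
$[\zeta,i,0]$ to $[(\zeta)f,i,1]$, send $[\zeta,j,\varepsilon]$ to $o$ when $j >
i$, and fix all other points. Put $Y_i = \{f^{(i)} : f \in F_x\}$ and $M'_x = \{1\}
\cup \bigcup_{i \geq 1} Y_i$.

The product $f^{(i)}g^{(j)}$ equals $f^{(i)}$ if $i \leq j$, and $g^{(j)}$
otherwise, so $M'_x$ is a monoid. It is closed, since each $Y_i$ is closed and any
sequence of maps $f^{(i)}$ with $i \to \infty$ converges to $1$. The maps
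$d_k(x)^{(i)}$ provide a code.

Fix $i$. Let $u$ send each $[\zeta,i,0]$ to $\zeta$, and send the remaining points
injectively into $\Omega \setminus \Lambda$. On those remaining points $f^{(i)}$
does not depend on $f$, so there is a single $v \in E$ with $f^{(i)} = ufv$ for all
$f \in F_x$. Similarly, let $u'$ send each $\zeta \in \Lambda$ to $[\zeta,i,0]$,
and send $\Omega \setminus \Lambda$ injectively to points of the form
$[\zeta,0,0]$. Then there is a single $v' \in E$ with $f = u'f^{(i)}v'$ for all $f
\in F_x$. Thus $Y_i \approx F_x$ for every $i$, and so $M'_x \approx F_x \approx
M_x$. The pointwise stabilizer in $M'_x$ of a finite set contains $Y_i$ for large
$i$, and is therefore equivalent to $M'_x$.
\end{proof}

\section{Groups}

The third hypothesis in Mesyan's theorem is that the monoid be closed. The other
two hold for all subgroups of $S$ (see~\cite[Section~9]{Mesyan}), so the next
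result shows that closedness is just as indispensable. It also concerns the
original setting of~\cite{BS}. Every $G_\delta$ subgroup of a Polish group is
closed~\cite[Section~9]{Kechris}, which makes $F_\sigma$ the first Borel class in
which the Bergman-Shelah theorem could fail.

\begin{theorem}\label{groups}
Let $R$ be a $\bS^1_3$ preorder on $2^\omega$. There are locally finite
$F_\sigma$ subgroups $G_x \subseteq S$ $(x \in 2^\omega)$ such that
\[
 x \mathrel{R} y \iff G_x \preq_S G_y \iff G_x \preq G_y .
\]
\end{theorem}

\begin{proof}
Let $S_0$ be the countable normal subgroup of $S$ consisting of the permutations
with finite support, and put $G_x = \langle F_x \cup S_0 \rangle$. This is a group,
since $f^3 = 1$ for $f \in F_x$, and $G_x \approx F_x$. If $x \mathrel{R} y$, then
$G_x \preq_S G_y$, by Proposition~\ref{forward}. This implies $G_x \preq G_y$, which
in turn implies $x \mathrel{R} y$, by Proposition~\ref{backward}.

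Any two maps $f_c$ and $f_{c'}$ commute modulo $S_0$. Indeed, their supports are
disjoint unless $c$ and $c'$ have the same length $n$, so assume that they do. Over
a graph site, both act as powers of one $3$-cycle. For each $i \leq n$, either
$w_i(c) = w_i(c')$, and the two maps agree over all sites $(n,i,\tau)$, or else
there are only finitely many such sites over which both act nontrivially. Thus
$G_x/S_0$ is an elementary abelian $3$-group, and $G_x$ is locally finite, being an
extension of one locally finite group by another.

It also follows that each element of $G_x$ has the form
\begin{equation}\label{group word}
 h f_{c_1}^{\varepsilon_1} \cdots f_{c_k}^{\varepsilon_k},
\end{equation}
where $h \in S_0$, each $\varepsilon_i = \pm 1$, and the $c_i$ are distinct
admissible configurations ending at $x$. Let $n_i$ be the length of $c_i$, and put
$\tau_i = w_{n_i}(c_i)|j$, with $j$ so large that the pairs $(n_i,\tau_i)$ are
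distinct. There are countably many possibilities for $h$, $k$ and the
$\varepsilon_i$, $n_i$, $\tau_i$. So it suffices to show that the
products~(\ref{group word}) with these data fixed form a closed set.

Over a site $q = (n_i,n_i,\tau)$ with $\tau$ extending $\tau_i$, every $f_{c_{i'}}$
with $i' \neq i$ acts trivially. If also $\tau \subset w_{n_i}(c_i)$, then
$f_{c_i}$ sends $(q,0)$ to $(q,c_i[q])$, and $f_{c_i}^{-1}$ sends $(q,-1)$ to
$(q,c_i[q])$. Given a convergent sequence of such products, cancel $h$ and argue by
induction as in the proof of Lemma~\ref{closed}. We find that each $c_i$ converges
to an admissible configuration ending at $x$, with the same $n_i$ and $\tau_i$.
The limit of the sequence is therefore a product of the same form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao and C.-M.~Tran,
\emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma
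\textbf{9} (2021), e59; arXiv:2009.02922.

\bibitem{BS} G.~M. Bergman and S.~Shelah, \emph{Closed subgroups of the infinite
symmetric group}, Algebra Universalis \textbf{55} (2006), 137--173.

\bibitem{CH} T.~M. Chan and S.~Har-Peled, \emph{On the number of incidences when
avoiding an induced biclique in geometric settings}, Proceedings of the ACM-SIAM
Symposium on Discrete Algorithms, 2023.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math.
\textbf{11} (1959), 34--38.

\bibitem{Galvin} F.~Galvin, \emph{Generating countable sets of permutations},
J. London Math. Soc. (2) \textbf{51} (1995), 230--242.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{LR} A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence
relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

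\bibitem{Mesyan} Z.~Mesyan, \emph{Generating self-map monoids of infinite sets},
Semigroup Forum \textbf{75} (2007), 649--676; arXiv:math/0701198.

\bibitem{MMMP} Z.~Mesyan, J.~D. Mitchell, M.~Morayne and Y.~P\'eresse, \emph{The
Bergman-Shelah preorder on transformation semigroups}, Math. Log. Q. \textbf{58}
(2012), 424--433; arXiv:1109.2706.

\bibitem{MMPQ} J.~D. Mitchell, M.~Morayne, Y.~P\'eresse and M.~Quick,
\emph{Generating transformation semigroups using endomorphisms of preorders,
graphs, and tolerances}, Ann. Pure Appl. Logic \textbf{161} (2010), 1471--1485.

\bibitem{Moschovakis} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second
edition, American Mathematical Society, 2009.

\bibitem{NN} B.~H. Neumann and H.~Neumann, \emph{Embedding theorems for groups},
J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Sierpinski} W.~Sierpi\'nski, \emph{Sur les suites infinies de fonctions
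d\'efinies dans les ensembles quelconques}, Fund. Math. \textbf{24} (1935),
209--212.

\end{thebibliography}

\end{document}
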